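\documentclass[onecolumn,pra,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Radiation law for oscillons in coupled Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have shown that two linearly coupled condensates support
oscillons, which slowly lose energy to Bogoliubov phonons. We calculate this
loss analytically. For weak coupling $\nu$ and every oscillon amplitude, the
radiated power is $8\nu^2\mathcal P(\omega)$ to leading order, where
$\mathcal P$ is an explicit function of the reduced frequency that includes
all harmonics. The result is proved from the full Gross-Pitaevskii equations,
with an error bound, over any fixed number of periods. We also prove that
$\mathcal P$ never vanishes and that no sine-Gordon breather survives as an
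exactly periodic solution. Adiabatic energy balance then gives a decay law
without free parameters, including the prefactor of the exponentially small
decay rate at small amplitude. The same method shows that colliding Josephson
vortices bind into an oscillon below the speed $v_c\approx2.8\sqrt\nu$.
\end{abstract}

\maketitle

\section{INTRODUCTION}

An oscillon is a localized vibration of a nonlinear field that survives for
many periods while it leaks energy into travelling waves
\cite{Bogolyubskii,Gleiser}. The sine-Gordon (SG) breather is the exceptional
case without leakage, and it is destroyed by almost any change of the SG
potential \cite{Denzler,Birnir}. In scalar field theories the radiation of
small oscillons is exponentially weak \cite{Segur,Gomide}. Its prefactor is
usually found numerically or by Borel summation \cite{Fodor}, and rates at
finite amplitude are usually obtained from numerically computed profiles
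\cite{Zhang}.

The relative phase of two tunnel-coupled Bose-Einstein condensates (BECs)
obeys the SG equation at weak coupling \cite{Gritsev,Opanchuk}, and its kinks
are Josephson vortices \cite{Kaurov,Shamailov}. Su \emph{et al.}~\cite{Su}
simulated the coupled Gross-Pitaevskii (GP) equations and found that an
imprinted SG breather turns into an oscillon. It emits sound into the total
density, its frequency drifts upward, and the emission weakens as the
amplitude or the coupling decreases. They also saw an oscillon form when two
slow Josephson vortices collide. These findings were numerical. Envelope
solitons of small amplitude have since been derived for coherently coupled
condensates \cite{Congy}, but we know of no analytic result for the emission
rate or the capture threshold in this system.

Here we obtain both, without assuming a small amplitude. The starting point is
an exact equation for the total density, in the spirit of Lighthill's acoustic
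analogy \cite{Lighthill}, which has been applied to a single condensate in
Ref.~\cite{Dedes}. Sound emission by SG solitons was calculated earlier for
elastic ferromagnets and ferroelectrics, where the coupling is different
\cite{KM90}, and radiative annihilation was studied for stacked
superconducting junctions \cite{Krasnov}. Our error estimate adapts Grenier's
method \cite{Grenier}. A rigorous SG limit of the Landau-Lifshitz equation was
established in Ref.~\cite{deLaire}.

In Sec.~II we derive the sound equation and control its weak-coupling limit.
In Secs.~III\,A and III\,B we find the radiated power and exclude exact
breathers. These results are theorems. The long-time decay law in
Sec.~III\,C and the capture threshold in Sec.~IV also use the standard
adiabatic energy balance \cite{McLaughlin,KM89}, for which we prove no error
bound. Section~III\,D is an estimate for strong coupling. Section~V concludes.

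\section{MODEL}

In the units of Ref.~\cite{Su}, the condensates $l=1,2$ obey
\begin{equation}
i\partial_t\psi_l=\left(-\tfrac12\partial_z^2+|\psi_l|^2-1\right)\psi_l
-\nu\psi_{l'},\qquad l'=3-l,\quad \nu>0 .
\end{equation}
We work on the infinite line and set
\begin{equation}
\psi_l=\sqrt{1+\nu}\,\Psi_l,\quad x=2\sqrt\nu\,z,\quad
\tau=2\sqrt{\nu(1+\nu)}\,t,\quad \epsilon^2=\frac{4\nu}{1+\nu}.
\end{equation}
This gives, without approximation,
\begin{equation}
i\epsilon\,\partial_\tau\Psi_l=-\frac{\epsilon^2}{2}\partial_x^2\Psi_l
+(|\Psi_l|^2-1)\Psi_l+\frac{\epsilon^2}{4}(\Psi_l-\Psi_{l'}).
\label{GP}
\end{equation}
With $\rho_l=|\Psi_l|^2$, the conserved excitation energy is
$E=(1+\nu)\sqrt\nu\,\mathcal E$, where
\begin{equation}
\mathcal E=\int dx\Big\{\sum_l\Big[|\partial_x\Psi_l|^2
+\frac{(\rho_l-1)^2}{\epsilon^2}\Big]+\frac12|\Psi_1-\Psi_2|^2\Big\}.
\label{energy}
\end{equation}

\subsection{Collective Excitations}

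Let $J_l=\im(\Psi_l^*\partial_x\Psi_l)$. Equation~(\ref{GP}) implies
\begin{align}
\partial_\tau\rho_l+\epsilon\,\partial_xJ_l
&=-\frac\epsilon2\im(\Psi_l^*\Psi_{l'}),\label{cont}\\
\partial_\tau J_l+\partial_x\Big(\epsilon|\partial_x\Psi_l|^2
-\frac\epsilon4\partial_x^2\rho_l+\frac{\rho_l^2}{2\epsilon}\Big)
&=\frac\epsilon4\re(\Psi_l^*\partial_x\Psi_{l'}-\Psi_{l'}^*\partial_x\Psi_l).
\end{align}
The right-hand sides cancel in the sum over $l$. Define $\sigma$, $p$ and $j$ by
\begin{equation}
\rho_{1,2}=1+\epsilon^2\sigma\mp\tfrac12\epsilon p,\qquad
J_1+J_2=2\epsilon j .
\end{equation}
The summed equations are
\begin{equation}
\sigma_\tau+j_x=0,\qquad
j_\tau+\Big(\sigma-\frac{\epsilon^2}{4}\sigma_{xx}+Q\Big)_x=0,
\label{sound}
\end{equation}
with the source
\begin{equation}
Q=\frac12\sum_l|\partial_x\Psi_l|^2
+\frac14\sum_l\frac{(\rho_l-1)^2}{\epsilon^2}
=\frac12\sum_l|\partial_x\Psi_l|^2+\frac{p^2}{8}+\frac{\epsilon^2\sigma^2}{2}.
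\label{Q}
\end{equation}
These equations are exact for every coupling. Without $Q$ they describe the
gapless Bogoliubov branch $\Omega^2=k^2+\epsilon^2k^4/4$.

Where the densities do not vanish we write
$\Psi_{1,2}=\sqrt{\rho_{1,2}}\,e^{i(\chi\pm\phi/2)}$. The energy then splits
exactly as $\mathcal E=\mathcal E_s+\mathcal E_r$, with
\begin{align}
\mathcal E_s&=2\epsilon^2\int dx\Big(\sigma^2+\frac{j^2}{1+\epsilon^2\sigma}\Big),
\label{Es}\\
\mathcal E_r&=\int dx\Big[\frac{p^2}{2}
+\frac{\rho_1\rho_2}{\rho_1+\rho_2}\phi_x^2+\frac12|\Psi_1-\Psi_2|^2
+\sum_l(\partial_x\sqrt{\rho_l})^2\Big].
\end{align}
The part $\mathcal E_s$ is the sound energy, carried by the total density and
current. The part $\mathcal E_r$ becomes the SG energy as $\epsilon\to0$. It
loses whatever $\mathcal E_s$ gains.

\subsection{Sine-Gordon Regime}

The breather of $\phi_{\tau\tau}-\phi_{xx}+\sin\phi=0$ with frequency
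$0<\omega<1$ is
\begin{equation}
\phi^B=4\arctan\frac{\sinh s(\tau)}{\cosh\kappa x},\qquad
\sinh s=\frac\kappa\omega\sin\omega\tau,\qquad \kappa=\sqrt{1-\omega^2}.
\label{breather}
\end{equation}
Its energy is $16\kappa$. The parameter $u$ of Ref.~\cite{Su} is
$\sqrt{1+\nu}\,\omega/\kappa$. We allow any choice of time origin in
$\phi^B$ and take the initial state
\begin{equation}
\Psi_{1,2}(x,0)=\big(1\mp\tfrac12\epsilon\phi^B_\tau\big)^{1/2}
e^{\pm i\phi^B/2}\Big|_{\tau=0}.
\label{data}
\end{equation}
At a turning point of the breather this is the pure phase imprint of
Ref.~\cite{Su}. Initially $\sigma=0$ and $j=-\phi^B_\tau\phi^B_x/4$. Let
$(\sigma^0,j^0)$ have these initial values and solve
\begin{equation}
\sigma^0_\tau+j^0_x=0,\qquad j^0_\tau+(\sigma^0+Q^B)_x=0,\qquad
Q^B=\tfrac18(\phi^B_\tau)^2+\tfrac14(\phi^B_x)^2 .
\label{limit}
\end{equation}

\textbf{Theorem 1.} \emph{For each $\omega\in(0,1)$ and $T>0$ there are
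$\epsilon_0,C>0$ such that, for $\epsilon<\epsilon_0$ and $0\le\tau\le T$, the
solution of Eqs.~(\ref{GP}) and (\ref{data}) has $\rho_l\ge1/2$ and}
\begin{equation}
\|\phi-\phi^B\|_{H^1}+\|\sigma-\sigma^0\|_{H^1}+\|j-j^0\|_{H^1}\le C\epsilon^2 .
\end{equation}

\emph{Proof.} Below, $O(\epsilon^r)$ denotes a bound in a Sobolev norm that is
uniform on $[0,T]$. We start in $H^m$ with a large fixed $m$, since the later
steps lose finitely many derivatives.

Following Ref.~\cite{Grenier}, put $\Psi_l=A_le^{i\vartheta_l}$, with real
$\vartheta_l$ and complex $A_l=1+\epsilon b_l/2$, and let
$w_l=\partial_x\vartheta_l$. Substitution shows that Eq.~(\ref{GP}) holds if
\begin{align}
\partial_\tau\vartheta_l&=-\re b_l-\tfrac\epsilon4|b_l|^2-\tfrac\epsilon2w_l^2,
\notag\\
\partial_\tau w_l+\epsilon w_l\partial_xw_l+\re(A_l^*\partial_xb_l)&=0,
\label{grenier}\\
\partial_\tau b_l+\epsilon w_l\partial_xb_l+A_l\partial_xw_l
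&=\tfrac{i\epsilon}{2}\partial_x^2b_l
-\tfrac i2\big(A_l-A_{l'}e^{i(\vartheta_{l'}-\vartheta_l)}\big).\notag
\end{align}
For the real vector $U=(\vartheta_l,w_l,\re b_l,\im b_l)$ this system reads
\begin{equation*}
U_\tau+[M_0+\epsilon M_1(U)]U_x=\epsilon LU+N(\epsilon,U).
\end{equation*}
The matrices $M_0$ and $M_1$ are symmetric, and $M_1$ is linear in $U$. The
operator $L$ is skew-adjoint with constant coefficients, and $N$ is smooth
with $N(\epsilon,0)=0$. Such a system has a local solution in $H^m$, which
continues for as long as its norm is bounded \cite{Grenier}.

At $\epsilon=0$ the system has the smooth, exponentially localized solution
$U^0$ given by
\begin{equation*}
\vartheta_{1,2}=\pm\tfrac12\phi^B,\qquad
b_{1,2}=\mp\tfrac12\phi^B_\tau-\tfrac i2\int_0^\tau(1-\cos\phi^B)\,d\tau' .
\end{equation*}
The difference $W=U-U^0$ is $O(\epsilon)$ initially and satisfies
\begin{equation*}
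W_\tau+[M_0+\epsilon M_1(U)]W_x-\epsilon LW
=N(\epsilon,U)-N(0,U^0)+\epsilon LU^0-\epsilon M_1(U)U^0_x .
\end{equation*}
Take the $H^m$ inner product with $W$. The terms with $M_0$ and $L$ vanish. In
the term with $M_1$, symmetry allows the highest derivative to be removed by
an integration by parts. Hence
$\frac{d}{d\tau}\|W\|_{H^m}\le C(\|W\|_{H^m}+\epsilon)$ while
$\|W\|_{H^m}\le1$. By Gronwall's inequality, the solution exists on $[0,T]$
for small $\epsilon$ and $W=O(\epsilon)$.

The true phases are $\vartheta_l+\arg A_l$, and
$(\rho_l-1)/\epsilon=\re b_l+\epsilon|b_l|^2/4$. Therefore $\rho_l\ge1/2$ and
\begin{equation}
\phi-\phi^B,\quad p-\phi^B_\tau,\quad \chi,\quad \epsilon\sigma
\quad\text{are all } O(\epsilon).
\label{first}
\end{equation}
The exact equations for the relative variables are
\begin{align*}
\phi_\tau&=p-\epsilon\chi_x\phi_x
+\frac\epsilon2\Big[\frac{\partial_x^2\sqrt{\rho_1}}{\sqrt{\rho_1}}
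-\frac{\partial_x^2\sqrt{\rho_2}}{\sqrt{\rho_2}}\Big]
+\frac{\epsilon^2p\cos\phi}{4\sqrt{\rho_1\rho_2}},\\
p_\tau&=\big[(1+\epsilon^2\sigma)\phi_x-\epsilon p\chi_x\big]_x
-\sqrt{\rho_1\rho_2}\,\sin\phi .
\end{align*}
By Eq.~(\ref{first}) they reduce to $\phi_\tau=p+O(\epsilon^2)$ and
$p_\tau=\phi_{xx}-\sin\phi+O(\epsilon^2)$. The energy estimate for the wave
equation and Gronwall's inequality then improve the first two bounds in
Eq.~(\ref{first}) to $O(\epsilon^2)$.

Finally, $\sum_l|\partial_x\Psi_l|^2=\phi_x^2/2+O(\epsilon^2)$, so
$Q=Q^B+O(\epsilon^2)$. Also $\epsilon^2\sigma_{xx}=O(\epsilon^2)$. Thus
$(\sigma-\sigma^0,j-j^0)$ solves the linear wave system with zero initial
data and a forcing $O(\epsilon^2)$, and so is itself $O(\epsilon^2)$. $\square$

\section{DYNAMICAL STABILITY}

\subsection{Radiation of the Oscillon}

Our main result is the rate at which the oscillon feeds the sound field. For
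$n\ge1$ define
\begin{equation}
G_n=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\cos2n\theta
\Big[3\cos\lambda_ns-\frac{2\sin\lambda_ns}{\lambda_n\sinh2s}\Big],\qquad
\lambda_n=\frac{2n\omega}{\kappa},\quad \sinh s=\frac\kappa\omega\sin\theta,
\label{G}
\end{equation}
and
\begin{equation}
\boxed{\ \mathcal P(\omega)=64\pi^2\omega^4\sum_{n=1}^\infty
\frac{n^4G_n^2}{\sinh^2(\pi n\omega/\kappa)}\ }
\label{P}
\end{equation}
The series converges exponentially, because $|G_n|\le4$.

\textbf{Theorem 2.} \emph{In the setting of Theorem 1,}
\begin{equation}
\big|\mathcal E_s(\tau)-\epsilon^2\mathcal P(\omega)\,\tau\big|
\le C_0\epsilon^2+C\epsilon^4\qquad(0\le\tau\le T),
\label{main}
\end{equation}
\emph{where $C_0$ depends on $\omega$ but not on $T$. Moreover,
$\mathcal P(\omega)>0$ for every $\omega\in(0,1)$.}

The term $C_0\epsilon^2$ accounts for the initial transient and the near
field. Since it does not grow with $T$, the radiated power is
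$\epsilon^2\mathcal P$. In the original units this is $8\nu^2\mathcal P$ to
leading order.

\emph{Proof.} We reduce the power to an integral along sound rays, evaluate
that integral, and then show that it is not constant.

\emph{(i) Outgoing wave.} The field $\alpha=\sigma^0+j^0$ obeys
$(\partial_\tau+\partial_x)\alpha=-Q^B_x$. With $\xi=\tau-x$,
\begin{equation}
\alpha(x,\tau)=\alpha(-\xi,0)-\int_{-\xi}^{x}Q^B_x(y,\xi+y)\,dy .
\end{equation}
Define the periodic function
\begin{equation}
R(\xi)=\int_{-\infty}^\infty Q^B(y,\xi+y)\,dy .
\label{R}
\end{equation}
Along a complete ray, $-\int Q^B_x\,dy=\int Q^B_\tau\,dy=R'(\xi)$. Both
$Q^B_x$ and $\alpha(\cdot,0)$ decay exponentially in space, the former
uniformly in time. Hence $\alpha$ equals $R'(\xi)$ for $0<x<\tau$ and zero
elsewhere, up to an error bounded by a constant times
$e^{-\kappa|x|}+e^{-\kappa|\xi|}$. By parity,
$\sigma^0-j^0=\alpha(-x,\tau)$. It follows that
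\begin{equation}
2\int dx\,\big[(\sigma^0)^2+(j^0)^2\big]=2\int dx\,\alpha^2
=2\langle R'^2\rangle\,\tau+O(1),
\label{flux}
\end{equation}
uniformly in $\tau\ge0$, where $\langle\cdot\rangle$ is the mean over a
period. Together with Eq.~(\ref{Es}) and Theorem 1, this gives
Eq.~(\ref{main}) with the rate $2\langle R'^2\rangle$.

The source has period $\pi/\omega$. With $k_n=2n\omega$ we can therefore
write $R=\sum_{n\in\mathbb Z}R_ne^{-ik_n\xi}$, where
\begin{equation}
R_n=\big\langle e^{ik_n\tau}\hat Q^B(k_n,\tau)\big\rangle,\qquad
\hat Q^B(k,\tau)=\int dx\,e^{-ikx}Q^B .
\label{Rn}
\end{equation}
The rate is then $4\sum_{n\ge1}k_n^2|R_n|^2$. It does not depend on the time
origin, which we now fix as in Eq.~(\ref{breather}).

\emph{(ii) Harmonics.} The breather is the difference of two kink profiles,
\begin{equation*}
\phi^B=4\arctan e^{\kappa x+s}-4\arctan e^{\kappa x-s}.
\end{equation*}
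With $S_\pm=\sech(\kappa x\pm s)$ we have $\phi^B_\tau=2\dot s(S_++S_-)$ and
$\phi^B_x=2\kappa(S_+-S_-)$. Thus
\begin{equation}
Q^B=\big(\tfrac12\dot s^2+\kappa^2\big)(S_+^2+S_-^2)
+(\dot s^2-2\kappa^2)S_+S_- .
\end{equation}
Put $\lambda=k/\kappa$. The transform
$\int dy\,e^{-i\lambda y}\sech^2y=\pi\lambda/\sinh(\pi\lambda/2)$ and the
identity $S_+S_-\sinh2s=\tanh(\kappa x+s)-\tanh(\kappa x-s)$ give
\begin{equation}
\hat Q^B=\frac{2\pi}{\kappa\sinh(\pi\lambda/2)}
\Big[\big(\tfrac12\dot s^2+\kappa^2\big)\lambda\cos\lambda s
+(\dot s^2-2\kappa^2)\frac{\sin\lambda s}{\sinh2s}\Big].
\end{equation}
Equation~(\ref{breather}) implies $\dot s^2=\kappa^2-\tanh^2s$, and hence
$\ddot s=-\tanh s\,\sech^2s=-2\tanh^2s/\sinh2s$. The terms that contain
derivatives of $s$ therefore combine into a total derivative:
\begin{equation}
\hat Q^B=\frac{2\pi}{\kappa\sinh(\pi\lambda/2)}
\Big[\kappa^2\lambda\cos\lambda s-\kappa^2\frac{\sin\lambda s}{\sinh2s}
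-\frac{1}{2\lambda}\partial_\tau^2\cos\lambda s\Big].
\label{Qhat}
\end{equation}
In the average (\ref{Rn}), $\partial_\tau^2$ becomes
$-k_n^2=-\kappa^2\lambda_n^2$. The bracket is even in $\tau$, so
\begin{equation}
R_n=\frac{\pi k_nG_n}{\sinh(\pi n\omega/\kappa)} .
\label{Rexplicit}
\end{equation}
Consequently $4\sum_{n\ge1}k_n^2R_n^2=\mathcal P(\omega)$.

\emph{(iii) Positivity.} The shift $\theta\to\theta+\pi$ reverses the sign of
$s$. The first term of $G_n$ is therefore $3\langle\cos2nf(\theta)\rangle$,
with $f=\theta-\omega s/\kappa$. The derivative
\begin{equation*}
f'=1-\frac{\cos\theta}{\sqrt{1+(\kappa/\omega)^2\sin^2\theta}}
\end{equation*}
vanishes only at $\theta=0$ modulo $2\pi$, where
$f=\theta^3/(6\omega^2)+O(\theta^5)$. The method of stationary phase gives
$\langle\cos2nf\rangle\sim\mathrm{Ai}(0)(\omega^2/n)^{1/3}$, where Ai is the
Airy function. The second integrand in Eq.~(\ref{G}) is bounded by
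$\min\{1,1/(\lambda_n|s|)\}$. Since the zeros of $s$ are simple, its mean is
$O(n^{-1}\ln n)$. Hence
\begin{equation}
G_n\sim3\,\mathrm{Ai}(0)\,(\omega^2/n)^{1/3}>0\qquad(n\to\infty),
\label{airy}
\end{equation}
and $\mathcal P(\omega)>0$. $\square$

The proof also gives the waveform. Between the core and the sound front, the
relative change of the total density is $\epsilon^2R'(\tau-|x|)/2$ to leading
order. Its $n$th harmonic has frequency $2n\omega$ and amplitude
$\epsilon^2k_n|R_n|$.

\subsection{Absence of Exact Breathers}

One might hope to remove the radiation by a better choice of initial state.
This is not possible.

\textbf{Theorem 3.} \emph{For each $\omega\in(0,1)$ there are
$\epsilon_0,\eta>0$ with the following property. For $\epsilon<\epsilon_0$,
Eq.~(\ref{GP}) has no smooth solution for which $\rho_l$ and
$|\partial_x\Psi_l|$ have a time period $T$ with $|T-2\pi/\omega|<\eta$, and}
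\begin{equation}
\sum_l\Big(\big\|\,|\partial_x\Psi_l|-\tfrac12|\phi^B_x|\,\big\|
+\big\|\epsilon^{-1}(\rho_l-1)-\tfrac12(-1)^l\phi^B_\tau\big\|\Big)<\eta ,
\label{near}
\end{equation}
\emph{where the norms are those of $L^2(\mathbb R\times[0,T])$.}

\emph{Proof.} Otherwise there is a sequence of such solutions with
$\epsilon,\eta\to0$. By Eqs.~(\ref{Q}) and (\ref{near}), $Q-Q^B\to0$ in
$L^1(\mathbb R\times[0,T])$. Fix $n$ with $R_n\neq0$, which exists by
Eq.~(\ref{airy}). Eliminate $j$ from Eq.~(\ref{sound}), take the Fourier
coefficient in time at $\Omega=4\pi n/T$, and transform in $x$. This gives
\begin{equation}
\big(\Omega^2-k^2-\tfrac14\epsilon^2k^4\big)\,\tilde\sigma(k)=k^2\tilde Q(k).
\end{equation}
Here $\tilde\sigma$ is square integrable by Eq.~(\ref{near}), and $\tilde Q$
is continuous because $Q$ is integrable. The factor on the left has a simple
positive zero $k_*$. We must have $\tilde Q(k_*)=0$, since otherwise
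$\tilde\sigma$ would diverge as $1/(k-k_*)$. Along the sequence, $\Omega$ and
$k_*$ tend to $k_n$, so $\tilde Q(k_*)\to R_n\ne0$. This is a contradiction.
$\square$

\subsection{Decay Law at Weak Coupling}

Theorem 2 covers any fixed number of periods, whereas the amplitude changes
appreciably only after about $\epsilon^{-2}$ periods. To follow that change we
use adiabatic energy balance \cite{McLaughlin,KM89}, treating the core as a
breather with slowly varying $\kappa$. By Theorem 1 the correction to the
relative phase is $O(\epsilon^2)$. Waves of the gapped branch therefore carry
a power $O(\epsilon^4)$, and sound is the only loss at leading order. Equating
its power to the decrease of the energy $16\kappa$ gives
\begin{equation}
\frac{d\kappa}{d\tau}=-\frac{\epsilon^2}{16}\mathcal P(\omega),\qquad
\frac{d\omega}{d\tau}=\frac{\epsilon^2\kappa}{16\,\omega}\mathcal P(\omega).
\label{decay}
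\end{equation}
Since $\mathcal P>0$, the frequency rises at every amplitude. This accounts
for the up-chirp reported in Ref.~\cite{Su}. It also follows that decay curves
for different small couplings coincide when plotted against $\nu^{3/2}t$.

Several harmonics matter at large amplitude. The weak-coupling example of
Ref.~\cite{Su}, $\nu=0.01$ and $u=0.5$, has $\omega=0.445$. The trapezoidal
rule with step $\pi/16$ in Eq.~(\ref{G}) gives
$G_{1,2,3}\approx0.45,\,0.41,\,0.38$, and $\mathcal P\approx1.6$. These three
harmonics carry about 61, 32 and 6 percent of the power. We predict an initial
energy loss of about 6 percent per period.

At small amplitude the first harmonic dominates. As $\kappa\to0$ we have
$\lambda_1s\to2\sin\theta$, and $G_1$ tends to a combination of Bessel
functions,
\begin{equation}
G=3J_2(2)-\int_0^1J_2(2y)\,dy\approx0.922 .
\end{equation}
Equations~(\ref{P}) and (\ref{decay}) become
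\begin{equation}
\mathcal P\sim256\pi^2G^2e^{-2\pi/\kappa},\qquad
\frac{d\kappa}{d\tau}\simeq-16\pi^2G^2\epsilon^2e^{-2\pi/\kappa}.
\label{small}
\end{equation}
Both the exponent and the prefactor are thus explicit. At late times the phase
amplitude decays logarithmically, $4\kappa\sim8\pi/\ln(\epsilon^2\tau)$, as is
typical of small oscillons in one dimension \cite{Segur}.

Equation~(\ref{decay}) requires $\omega\gg\epsilon$, so that the loss per
period is small compared with the binding energy $16(1-\kappa)$. It also
requires $\kappa\gg\epsilon^2$, so that corrections to the exponent in
Eq.~(\ref{small}) are small.

\subsection{Strong Coupling}

For small oscillons the exponent can be estimated at any $\nu$. We use the
original units and an envelope approximation of the kind developed in
Ref.~\cite{Congy}. A uniform state with densities $\rho/2\pm d$ has energy
density $\rho^2/4+d^2-\nu\sqrt{\rho^2-4d^2}\cos\phi$. Expanding to fourth
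order and averaging over an oscillation with action density $\mathcal J$ gives
\begin{equation}
\frac{\rho^2}{4}-\nu\rho+\omega_0\mathcal J
-\frac{\rho+8\nu}{8(\rho+2\nu)}\mathcal J^2,\qquad
\omega_0^2=2\nu(\rho+2\nu).
\end{equation}
Under a stationary envelope the density adjusts at fixed chemical potential,
starting from $\rho=2(1+\nu)$. Eliminating it gives the frequency shift
$-(1+7\nu)\mathcal J/[4(1+2\nu)]$, which is focusing for all $\nu$. The gapped
branch has curvature $(1+3\nu)/\omega_0$, and the squared phase amplitude is
$\omega_0\mathcal J/[\nu(1+\nu)]$. The envelope soliton is therefore
$\Phi\sech\beta z$, with
\begin{equation}
\beta=\frac\Phi2\left[\frac{\nu(1+\nu)(1+7\nu)}{(1+2\nu)(1+3\nu)}\right]^{1/2}.
\end{equation}
The Bogoliubov phonon of frequency $2\omega_0$ has wave number $q$ given by
\begin{equation}
q^2=2\big[\sqrt{1+18\nu+33\nu^2}-1-\nu\big].
\end{equation}
The envelope, and hence the source $Q$, is singular at $z=\pm i\pi/2\beta$.
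The argument of Ref.~\cite{Segur} then gives a power proportional to
$e^{-\pi q/\beta}$, provided its prefactor does not vanish. We have not
calculated that prefactor at finite $\nu$.

As $\nu\to0$ this exponent agrees with Eq.~(\ref{small}). For $\nu=0.5$ and
$u=10$, the imprinted amplitude gives $\pi q/\beta\approx37$. This is
consistent with the absence of visible steady emission for those parameters in
Ref.~\cite{Su}.

\section{FORMATION OF AN OSCILLON}

Consider two oppositely charged Josephson vortices that approach with small
speeds $\pm v$, measured in units of the sound speed. To leading order their
energy exceeds that of two vortices at rest by $8v^2$. They are captured if
the collision radiates more than this amount.

For $v\ll1$ the emission can be calculated on the threshold solution
$\phi=4\arctan(\tau/\cosh x)$, which has $\kappa=1$ and $\sinh s=\tau$.
Equation~(\ref{Qhat}) still holds, and the Fourier series of $R$ becomes a
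Fourier integral. For $k>0$,
\begin{equation}
\hat R(k)=\frac{\pi}{\sinh(\pi k/2)}\int_{-\infty}^\infty d\tau\,\cos k\tau
\Big[3k\cos ks-\frac{2\sin ks}{\sinh2s}\Big],
\end{equation}
where a convergence factor at $|\tau|\to\infty$ is understood. We integrate
the first term by parts and put $d\tau=\cosh s\,ds$. The integral becomes
\begin{equation*}
3k\int ds\,\sin(k\sinh s)\sin ks-\int ds\,\cos(k\sinh s)\frac{\sin ks}{\sinh s}.
\end{equation*}
The Macdonald function of imaginary order satisfies \cite{DLMF}
\begin{equation}
\int_{-\infty}^\infty ds\,\sin(y\sinh s)\sin ks=2\sinh(\pi k/2)\,K_{ik}(y),
\qquad y>0 .
\end{equation}
This identity gives the first term directly. Integrating it over $y$ from $k$
to $\infty$ gives the second. Hence $\hat R=2\pi F$, with
\begin{equation}
F(k)=3kK_{ik}(k)-\int_k^\infty K_{ik}(y)\,dy
=\int_0^\infty dr\,e^{-k\cosh r}(3k-\sech r)\cos kr .
\label{F}
\end{equation}
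As in Eq.~(\ref{flux}), the energy sent in both directions is
$2\epsilon^2\int R'^2d\xi$. Parseval's theorem gives
\begin{equation}
\Delta\mathcal E=8\pi\epsilon^2I,\qquad I=\int_0^\infty k^2F(k)^2\,dk .
\end{equation}
The trapezoidal rule with step $1/2$ in Eq.~(\ref{F}) gives
$F\approx0.600$, $0.613$, $0.407$, $0.237$, $0.130$, $0.068$ at
$k=0.5,1,\dots,3$. Beyond this range $F$ falls by about a factor of two per
step, and $I\approx0.62$.

Setting $8v^2=\Delta\mathcal E$ gives the capture threshold
\begin{equation}
v_c=\sqrt{\pi I}\,\epsilon\approx2.8\sqrt\nu ,
\label{vc}
\end{equation}
which is small, as assumed. A faster pair separates with speed
$\sqrt{v^2-v_c^2}$. A slower pair forms an oscillon with initial frequency
$\omega=\sqrt{v_c^2-v^2}$. For $\nu=0.005$ we find $v_c\approx0.20$. The
collision simulated in Ref.~\cite{Su} at this coupling had $v=0.1$ and ended
in capture, as Eq.~(\ref{vc}) requires.

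An oscillon with $\omega\ll1$ is a sequence of such collisions, two per
period, so that $\mathcal P\simeq8I\omega$. The power therefore tends to zero
at both ends of the breather family and is largest at an intermediate
amplitude.

\section{CONCLUSIONS}

We have found the phonon emission of oscillons in weakly coupled BECs in
explicit form, at every amplitude and for every harmonic. The rate (\ref{P})
follows from the full GP equations with a controlled error. It is strictly
positive, and no SG breather continues to an exactly periodic state. Combined
with energy balance, the same calculation gives the frequency chirp, the
logarithmic decay at late times, and the speed below which Josephson vortices
form an oscillon. These predictions have no adjustable parameters and can be
tested by measuring the chirp or the density ripples. A proof of the decay law
over its full time scale, and the prefactor of the radiation at strong
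coupling, remain open.

\end{document}
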